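\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Sch}{\mathrm{S}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
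\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title[Smooth Hilbert schemes]{Cox rings of smooth Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skjelnes and Smith have classified the smooth Hilbert schemes of projective space. We prove that in characteristic zero every one of them is of Fano type, and hence a Mori dream space. The Mori dream space property holds in every characteristic when the ambient space is not a plane. The proof describes the Cox rings, or their unipotent invariants, by classical invariant theory.

In characteristic zero we also compute the cohomology of every line bundle on a variety of residual flags, answering a question of Skjelnes and Smith, and we determine the effective cones of these varieties.
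\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$. Fix a vector space $V$ of dimension $N=m+1$, and let $\P^m=\P(V)$ be its space of lines. The \emph{Hilbert scheme} $\Hilb^p(\P^m)$ parametrizes the closed subschemes of $\P^m$ with Hilbert polynomial $p$. Hilbert schemes can be very singular, but smooth ones are common: they make up more than half of all Hilbert schemes in the probability model of Staal \cite{Staal}. Building on work of Fogarty \cite{Fogarty}, Staal, and Ramkumar \cite{Ramkumar-Borel}, Skjelnes and Smith \cite{SS} have determined exactly which $\Hilb^p(\P^m)$ are smooth.

Let $X$ be a smooth projective variety whose Picard group is free of finite rank. Its \emph{Cox ring} is $\RR(X)=\bigoplus_{L\in\Pic(X)}H^0(X,L)$, and $X$ is a \emph{Mori dream space} if this ring is finitely generated. By work of Hu and Keel \cite{HK}, the minimal model program can then be run for every divisor on $X$, and it produces finitely many models. We say that $X$ is \emph{of Fano type} if there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. In characteristic zero this is the stronger of the two properties.

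The birational geometry of Hilbert schemes has been studied one family at a time. Arcara, Bertram, Coskun, and Huizenga \cite[Theorem 2.5]{ABCH} show that the Hilbert schemes of points of the complex projective plane are of Fano type. Benoist \cite{Benoist} runs the minimal model program for the space of hypersurfaces in a varying hyperplane. Chen, Coskun, and Nollet \cite{CCN} and Ramkumar \cite{Ramkumar-pair} prove that certain components parametrizing pairs of linear spaces are Mori dream spaces. The classification in \cite{SS} leads to the general question.

\begin{question}\label{quest-main}
Is every smooth Hilbert scheme $\Hilb^p(\P^m)$ a Mori dream space?
\end{question}

Smooth Hilbert schemes have unbounded Picard rank, and their anticanonical divisors are often far from nef, see Section \ref{sec-examples}. Many of them are towers of projective bundles over flag varieties. This alone does not settle the question, since a projective bundle over a Mori dream space need not be a Mori dream space \cite{GHPS}. Our main result is proved in Section \ref{sec-main}.

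\begin{theorem}\label{thm-main}
Suppose that $\Hilb^p(\P^m)$ is nonempty and smooth.
\begin{enumerate}
\item If $\K$ has characteristic zero, then $\Hilb^p(\P^m)$ is of Fano type. In particular it is a Mori dream space.
\item If $m\neq 2$, then $\Hilb^p(\P^m)$ is a Mori dream space in every characteristic.
\end{enumerate}
\end{theorem}

\noindent
The only case of Question \ref{quest-main} which we do not treat is that of points in $\P^2$ in positive characteristic.

\begin{corollary}
In characteristic zero, the Cox ring of a smooth Hilbert scheme is Gorenstein with canonical singularities. Every nef line bundle on such a scheme is semiample and has no higher cohomology.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm-main} with Lemma \ref{lem-fano}, the base point free theorem, and Kawamata--Viehweg vanishing.
\end{proof}

\subsection{Two families of Cox rings}

Apart from Hilbert schemes of points and factors which are projective spaces, the classification produces two families of varieties. For the first, choose integers $N>k_1>\cdots>k_e\geq 1$ and $d_1,\ldots,d_e\geq 0$, with $d_e=0$ if $k_e=1$. The \emph{variety of residual flags} $X(\bk,\bd)$ parametrizes a flag $V\supset S_1\supset\cdots\supset S_e$ with $\dim S_i=k_i$, together with a nonzero form $f_i$ of degree $d_i$ on each $S_i$, taken up to scale. In Theorem \ref{thm-coxflag} we identify its Cox ring with the ring of invariants of a linear representation of $\prod_i\SL_{k_i}$.

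A member $B(k,c)$ of the second family compactifies the space of disjoint unions of a point and a hypersurface of degree $c$ in a varying $\P^{k-1}\subset\P^m$. It is the blow-up of $X(k,c)\times\P^m$ along the universal hypersurface, so its Cox ring is a symbolic Rees algebra. We compute the invariants of this algebra under a maximal unipotent subgroup $U\subset\GL(V)$.

\begin{theorem}[Theorem \ref{thm-coxblowup}]
There is an explicit ring of invariants $A$ and an element $g\in A$, both independent of $m$, such that
\[\RR(B(k,c))^U\cong A[u,v,w]/\langle vw-g\rangle.\]
\end{theorem}

\noindent
Finite generation and rational singularities pass from $\RR^U$ to $\RR$. George and Manon \cite{GM} use unipotent invariants to test finite generation for the Cox rings of toric vector bundles and flag bundles, and to bound the degrees of generators independently of an auxiliary vector space. We use both techniques in Section \ref{sec-blowup}.

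\subsection{Line bundles on residual flags}

The varieties $X(\bk,\bd)$ generalize both flag varieties and spaces of hypersurfaces. Skjelnes and Smith pose the following problem \cite[Question 1.14]{SS}.

\begin{question}\label{quest-bott}
What statement about line bundles on varieties of residual flags extends both the Borel--Weil--Bott theorem and the computation of the cohomology of projective space?
\end{question}

Theorem \ref{thm-bott} answers this question in characteristic zero. It expresses each cohomology group of each line bundle as a $\GL(V)$-module, in terms of plethysms and Bott's algorithm. We also determine which line bundles have a power with a nonzero section. Let $\sigma_j$ be the Pl\"ucker class of $S_j$, and let $\xi_i$ be the hyperplane class of the form $f_i$.

\begin{theorem}\label{thm-eff}
In characteristic zero, the effective cone of $X(\bk,\bd)$ is generated by the classes
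\[\sigma_j+\sum_{i\leq j,\ d_i>0}\frac{n_i}{d_i}\,\xi_i\qquad(1\leq j\leq e),\]
where the $n_i$ are nonnegative integers with $\sum n_i\leq k_j$, and $n_i\leq 1$ whenever $d_i=1$.
\end{theorem}

\noindent
The spaces of sections and the effective cone of $B(k,c)$ are found in Corollary \ref{cor-blowup}.

\section{Cox rings and rings of invariants}\label{sec-background}

This section collects the results we need from invariant theory. We write $\K[W]$ for the ring of polynomial functions on a vector space $W$. Projective bundles parametrize lines, and all group actions on algebras are rational. The multiplication in a Cox ring is defined by choosing line bundles which form a basis of the Picard group.

\begin{definition}
A $\K$-domain \emph{has property $(*)$} if it is finitely generated and, in case $\K$ has characteristic zero, its spectrum has rational singularities. A smooth projective variety \emph{has property $(*)$} if its Picard group is free of finite rank and its Cox ring has property $(*)$.
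\end{definition}

Polynomial rings have property $(*)$, and the property is preserved by tensor products over $\K$.

\begin{theorem}\label{thm-invariants}
Let a connected reductive group $G$ act on a $\K$-domain $R$, and let $U\subset G$ be a maximal unipotent subgroup.
\begin{enumerate}
\item If $R$ has property $(*)$, then so does $R^G$.
\item $R$ has property $(*)$ if and only if $R^U$ does.
\end{enumerate}
\end{theorem}

\noindent
Part (1) combines the theorems of Hilbert, Nagata, and Haboush on finite generation with Boutot's theorem \cite{Boutot}. For part (2), see \cite[Theorem 16.2]{Grosshans} for finite generation and \cite{Popov} for rational singularities.

\begin{lemma}\label{lem-fano}
In characteristic zero, a smooth projective variety $X$ has property $(*)$ if and only if it is of Fano type. In this case $\RR(X)$ is Gorenstein with canonical singularities.
\end{lemma}

\begin{proof}
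A smooth variety of Fano type has free Picard group of finite rank, so we may assume this of $X$. By \cite[Theorem 1.1]{GOST} (see also \cite{Brown}), $X$ is of Fano type if and only if $\RR(X)$ is finitely generated with log terminal singularities. Log terminal singularities are rational. Conversely, suppose that $\RR(X)$ has property $(*)$. It is factorial \cite[Section 1.4]{ADHL} and Cohen--Macaulay, hence Gorenstein. Rational Gorenstein singularities are canonical.
\end{proof}

\begin{lemma}\label{lem-birational}
Let $\pi:X'\to X$ be a birational morphism of smooth projective varieties. If $X'$ has property $(*)$, then so does $X$.
\end{lemma}

\begin{proof}
The group $\Pic(X')$ is the direct sum of $\pi^*\Pic(X)$ and the free group on the exceptional divisors. Since $H^0(X',\pi^*L)=H^0(X,L)$, the ring $\RR(X)$ is the ring of invariants of a torus acting on $\RR(X')$. Now apply Theorem \ref{thm-invariants}(1).
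\end{proof}

\begin{lemma}\label{lem-suspension}
If $P$ is a polynomial ring and $0\neq g\in P$, then $P[v,w]/\langle vw-g\rangle$ has property $(*)$.
\end{lemma}

\begin{proof}
The ring is a free $P$-module on $1$ and the positive powers of $v$ and $w$. It therefore embeds in $P[v^{\pm1}]$, and is a domain. Suppose the characteristic is zero, and take a closed point of the hypersurface $vw=g$. Through its image in $\operatorname{Spec}P$ choose a line on which $g$ is not identically zero. The preimage of the line is a surface $vw=\bar g(z)$, whose singularities are of type $A$ and hence rational. This surface is cut out of the hypersurface by a regular sequence. By Elkik's theorem \cite{Elkik}, a variety has rational singularities along any Cartier divisor which does. Applying this repeatedly proves the lemma.
\end{proof}

\section{Bundles over Grassmannians}\label{sec-grassmannian}

Here we treat the varieties of residual flags and the Hilbert scheme of three points.

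\subsection{The Cox ring of an associated bundle}

Let $S$ be a vector space of dimension $k$, where $0<k<N$, and let $\Hom^\circ(S,V)$ be the space of injective linear maps. It is a principal $\GL(S)$-bundle over the Grassmannian $\Gr_k(V)$. For a smooth projective $\GL(S)$-variety $Y$ we set
\[\Ind(Y)=(\Hom^\circ(S,V)\times Y)/\GL(S).\]
This is a smooth projective $\GL(V)$-variety, fibered over $\Gr_k(V)$ with fiber $Y$. Every line bundle on $Y$ admits a linearization, because $\GL(S)$ is connected and has trivial Picard group. If $\Pic(Y)$ is free of finite rank, we linearize a basis and obtain an action of $\GL(S)$ on $\RR(Y)$.

\begin{proposition}\label{prop-ind}
If $\Pic(Y)$ is free of finite rank, then $\Pic(\Ind(Y))\cong\Z\oplus\Pic(Y)$ and
\[\RR(\Ind(Y))\cong\big(\K[\Hom(S,V)]\otimes\RR(Y)\big)^{\SL(S)}.\]
In particular, if $Y$ has property $(*)$, then so does $\Ind(Y)$.
\end{proposition}

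\begin{proof}
The noninjective maps have codimension $N-k+1\geq2$ in $\Hom(S,V)$. Hence $Z=\Hom^\circ(S,V)\times Y$ has Picard group $\Pic(Y)$, its units are constant, and
\[H^0(Z,L)=\K[\Hom(S,V)]\otimes H^0(Y,L)\]
for every line bundle $L$ on $Y$. Line bundles on $\Ind(Y)$ are the same as linearized line bundles on $Z$, and their sections are the invariant sections. Two linearizations of one line bundle on $Z$ differ by a unique power of the determinant. This gives the Picard group. Summing the $\GL(S)$-invariants over all twists by powers of the determinant gives the $\SL(S)$-invariants. The last claim follows from Theorem \ref{thm-invariants}(1).
\end{proof}

\begin{remark}
In characteristic zero, the last claim is also an instance of the results on reductive quotients in \cite{BGLM}. Massarenti \cite{Massarenti} uses those results to vary the ambient dimension for spaces of stable maps.
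\end{remark}

\subsection{Residual flags}

Let $\cS_1\supset\cdots\supset\cS_e$ be the tautological bundles on the variety of flags of dimensions $\bk$ in $V$. Then $X(\bk,\bd)$ is the fiber product of the bundles $\P(\Sym^{d_i}\cS_i^\vee)$ over this flag variety. We put $\sigma_i=\det\cS_i^\vee$, and we let $\xi_i$ be the pullback of $\O(1)$ from the $i$-th factor. The $\sigma_i$, together with those $\xi_i$ for which $d_i>0$, form a basis of the Picard group.

\begin{theorem}\label{thm-coxflag}
Let $S_0=V$, and let $S_i$ be a vector space of dimension $k_i$ for $1\leq i\leq e$. Then
\[\RR(X(\bk,\bd))\cong\K\Big[\bigoplus_{i=1}^e\Hom(S_i,S_{i-1})\oplus\bigoplus_{d_i>0}\Sym^{d_i}S_i^\vee\Big]^{\SL(S_1)\times\cdots\times\SL(S_e)}.\]
In particular $X(\bk,\bd)$ has property $(*)$.
\end{theorem}

\begin{proof}
Let $X'$ be the variety of residual flags in $S_1$ defined by the pairs $(k_i,d_i)$ with $i\geq2$. It is a point if $e=1$. The projection to $\Gr_{k_1}(V)$ gives an isomorphism
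\begin{equation}\label{eq-recursion}
X(\bk,\bd)\cong\Ind\big(\P(\Sym^{d_1}S_1^\vee)\times X'\big).
\end{equation}
The fiber has Cox ring $\K[\Sym^{d_1}S_1^\vee]\otimes\RR(X')$, where the first factor is omitted if $d_1=0$. The theorem follows from Proposition \ref{prop-ind} by induction on $e$.
\end{proof}

Under this isomorphism, a section of $\sum a_i\xi_i+\sum b_i\sigma_i$ is a $\prod_i\GL(S_i)$-equivariant polynomial map to $\bigotimes_i(\det S_i^\vee)^{b_i}$ which has degree $a_i$ in the form $f_i$.

\subsection{Three points}

\begin{proposition}\label{prop-three}
For $m\geq2$, the variety $\Hilb^3(\P^m)$ has property $(*)$.
\end{proposition}

\begin{proof}
We begin with $Y=\Hilb^3(\P^2)$. In characteristic zero the claim follows from \cite[Theorem 2.5]{ABCH} and Lemma \ref{lem-fano}. In positive characteristic we need only finite generation. The cell decomposition of \cite{ES} gives $\Pic(Y)\cong\Z^2$. Consider the Hilbert--Chow morphism, and the morphism to a Grassmannian given by $Z\mapsto H^0(\I_Z(2))$. The first contracts curves which cover the prime divisor $D_1$ of nonreduced schemes. The second contracts curves which cover the prime divisor $D_2$ of collinear schemes. A pencil of triples on a fixed line is contracted by the second morphism only. Hence the two morphisms define the two edges of the nef cone, and every nef line bundle is semiample.

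By Zariski's lemma on semiample bundles \cite[Lemma 2.8]{HK}, the sections of the nef line bundles form a finitely generated ring. An effective divisor which is not nef is negative on the curves contracted by one of the two morphisms, so it contains $D_1$ or $D_2$. Subtracting these repeatedly, we see that $\RR(Y)$ is generated by that ring and the equations of $D_1$ and $D_2$.

Now let $m\geq3$ and $\dim S=3$. The variety $\Ind(Y)$ parametrizes a plane in $\P^m$ together with a subscheme of length three in it. Forgetting the plane is a birational morphism onto the smooth variety $\Hilb^3(\P^m)$. We conclude by Proposition \ref{prop-ind} and Lemma \ref{lem-birational}.
\end{proof}

\section{A hypersurface and a point}\label{sec-blowup}

Fix $2\leq k<N$ and $c\geq2$. Let $X=X(k,c)$ be the variety of hypersurfaces of degree $c$ in a varying $\P^{k-1}\subset\P^m$, and let
\[\Sigma=\{(S,[f],[x])\mid x\in S,\ f(x)=0\}\subset X\times\P^m\]
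be the universal hypersurface. It is a projective bundle over the variety of flags $\K x\subset S$, so it is smooth and irreducible. Its codimension is $N-k+1\geq2$. We define $B=B(k,c)$ to be the blow-up of $X\times\P^m$ along $\Sigma$. The group $\Pic(B)$ has the basis $\sigma,\xi,h,E$, where $h$ is the hyperplane class of $\P^m$ and $E$ is the exceptional divisor.

The variety $B$ fibers over $\Gr_k(V)$, but the stabilizer of a subspace $S$ does not act on the fiber through $\GL(S)$. Proposition \ref{prop-ind} therefore does not apply.

\subsection{The Rees algebra}

Choose bases $S=\K^k$ and $V=\K^N$. By Theorem \ref{thm-coxflag},
\[R=\RR(X\times\P^m)=\K[M,x,f]^{\SL(S)},\]
where $M$ is a generic $N\times k$ matrix, $x$ is a generic column vector of length $N$, and $f$ is a generic form of degree $c$ on $S$. The open set where $M$ is injective and $x$ and $f$ are nonzero maps smoothly onto $X\times\P^m$. Let $\widehat\Sigma$ be the preimage of $\Sigma$, and let $\ord$ denote the order of vanishing along $\widehat\Sigma$. For $L\in\Pic(X\times\P^m)$, the sections of $L-jE$ on $B$ are the sections of $L$ which vanish to order at least $j$ along $\Sigma$. Therefore
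\begin{equation}\label{eq-rees}
\RR(B)=\bigoplus_{j\in\Z}\{\phi\in R\mid\ord(\phi)\geq j\}\,v^{-j}\ \subset\ R[v^{\pm1}],
\end{equation}
and $v$ is the equation of $E$. The group $\GL(V)$ preserves $\widehat\Sigma$, so it acts on this algebra.

\subsection{Unipotent invariants}

Let $U\subset\GL(V)$ and $U_k\subset\SL_k$ be the groups of lower unitriangular matrices. Write $M_0$ and $x_0$ for the first $k$ rows of $M$ and $x$. The group $\SL_k$ acts on these by left multiplication, and its action commutes with that of $\SL(S)$. We set
\[P=\K[M_0,x_0,f],\qquad A=P^{U_k\times\SL(S)},\]
\[\delta=\det M_0,\qquad y=\adj(M_0)\,x_0,\qquad g=f(y).\]
The vector $y$ is $\SL_k$-invariant, and it transforms under $\SL(S)$ as an element of $S$. Hence $g$ is invariant under $\SL_k\times\SL(S)$, and in particular $g\in A$. Finally, let $\tau\in R^U$ be the determinant of the first $k+1$ rows of the $N\times(k+1)$ matrix $(M\,|\,x)$.

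\begin{lemma}\label{lem-RU}
The ring $R^U$ is the polynomial ring $A[\tau]$.
\end{lemma}

\begin{proof}
In every characteristic, the $U$-invariant functions of $(M\,|\,x)$ are generated by the $i\times i$ minors on the first $i$ rows, for $1\leq i\leq k+1$, see \cite[Section 13]{Grosshans}. Those with $i\leq k$ lie in $\K[M_0,x_0]^{U_k}$, and the only other one is $\tau$. Thus $\K[M,x,f]^U=P^{U_k}[\tau]$. The element $\tau$ involves row $k+1$, so it is transcendental over $P$. It is also $\SL(S)$-invariant. Taking $\SL(S)$-invariants gives the lemma.
\end{proof}

The next lemma is the main point. On $U$-invariants, the order of vanishing along $\widehat\Sigma$ is governed by divisibility by the two elements $g$ and $\tau$.

\begin{lemma}\label{lem-order}
Each nonzero $a\in A$ can be written uniquely as $g^{n(a)}a'$, where $a'\in A$ is not divisible by $g$ in $P$. For $a_0,a_1,\ldots\in A$ we have
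\[\ord\Big(\sum_i a_i\tau^i\Big)=\min_{a_i\neq0}\big(n(a_i)+i\big).\]
\end{lemma}

\begin{proof}
By Cramer's rule, the entries of $y$ are, up to sign, distinct maximal minors of the generic matrix $(M_0\,|\,x_0)$. They are irreducible and pairwise nonproportional. The polynomial $g$ is linear and homogeneous in the coefficients of $f$, and $y_1^c$ and $y_2^c$ occur among its coefficients. These are coprime, so $g$ is irreducible in $P$. A quotient of two invariants is invariant, which proves the first claim.

The function $\delta$ does not vanish identically on $\widehat\Sigma$, so we may work on the open set $\delta\neq0$. Let $M'$ and $x'$ be the last $N-k$ rows of $M$ and $x$, and put
\[z=x'-M'M_0^{-1}x_0.\]
Then $(M_0,x_0,f,M',z)$ is a system of coordinates on this open set, and $\tau=\delta z_1$. The vector $x$ lies in the image of $M$ exactly when $z=0$, and in that case $x=M(y/\delta)$. Hence $\widehat\Sigma$ is defined by the equations $z=0$ and $g=0$.

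This has two consequences. First, $g,\tau,z_2,\ldots,z_{N-k}$ is a regular system of parameters in the local ring at the generic point of $\widehat\Sigma$. Second, $\widehat\Sigma$ dominates the irreducible hypersurface $g=0$ in $\operatorname{Spec}P$, so an element of $P$ which is not divisible by $g$ is a unit in that local ring. Thus $\sum a_i\tau^i$ is a combination, with unit coefficients, of the distinct monomials $g^{n(a_i)}\tau^i$ in the parameters. Its order is the least degree of these monomials.
\end{proof}

\begin{theorem}\label{thm-coxblowup}
With $u=\tau v^{-1}$ and $w=gv^{-1}$ we have
\[\RR(B)^U\cong A[u,v,w]/\langle vw-g\rangle.\]
The variety $B$ has property $(*)$.
\end{theorem}

\begin{proof}
By \eqref{eq-rees} and Lemmas \ref{lem-RU} and \ref{lem-order}, the ring $\RR(B)^U$ is spanned by the elements $a\,g^n\tau^iv^{-j}$ with $a\in A$, $n,i\geq0$, and $j\leq n+i$. Such an element equals $a\,w^nu^iv^{n+i-j}$. So $\RR(B)^U$ is generated over $A$ by $u,v,w$, and these satisfy $vw=g$. The quotient $A[u,v,w]/\langle vw-g\rangle$ is a free $A$-module on the monomials which do not involve both $v$ and $w$. The images of these monomials in $A[\tau,v^{\pm1}]$ are linearly independent over $A$. This proves the isomorphism.

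Let $Q=P[v,w]/\langle vw-g\rangle$. The group $\SL_k\times\SL(S)$ acts on $Q$, fixing $v$ and $w$. Since $Q$ is free over $P$ with a basis of invariant elements,
\[\RR(B)^U\cong\big(Q^{\SL(S)}\big)^{U_k}[u].\]
By Lemma \ref{lem-suspension}, $Q$ has property $(*)$. We apply Theorem \ref{thm-invariants}(1) to $\SL(S)$, and then Theorem \ref{thm-invariants}(2) to $\SL_k$, to see that $\RR(B)^U$ has property $(*)$. The other direction of Theorem \ref{thm-invariants}(2), applied to $\GL(V)$, gives property $(*)$ for $\RR(B)$.
\end{proof}

As in Weyl's theorem on vector invariants \cite{Weyl} and its analogue in \cite{GM}, the degrees of the generators do not grow with $V$.

\begin{corollary}\label{cor-stability}
Assume characteristic zero, and fix $(\bk,\bd)$. There is a finite set of divisor classes whose sections generate $\RR(X(\bk,\bd))$ for every $N>k_1$. The same holds for $B(k,c)$ and $N>k$.
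\end{corollary}

\begin{proof}
In both cases the ring $\RR^U$, graded by the Picard group, is finitely generated and independent of $N$. For $B(k,c)$ this is Theorem \ref{thm-coxblowup}. For $X(\bk,\bd)$ it follows from Theorem \ref{thm-coxflag}, since the $U$-invariant functions on $\Hom(S_1,V)$ involve only the first $k_1$ rows. The $\GL(V)$-translates of homogeneous generators of $\RR^U$ generate a $\GL(V)$-stable subalgebra which contains every highest weight vector. This subalgebra is all of $\RR$.
\end{proof}

\section{Proof of the main theorem}\label{sec-main}

To a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_r\geq1)$ we attach the polynomial
\[p_\lambda(t)=\sum_{i=1}^r\binom{t+\lambda_i-i}{\lambda_i-1},\]
and we write $\Hilb^\lambda$ for $\Hilb^{p_\lambda}(\P^m)$. Exponents in a partition denote repeated parts. We use the following consequence of \cite[Main Theorem, Proposition 1.11, and Section 3]{SS}. The product decomposition goes back to \cite{Fogarty}.

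\begin{theorem}[Skjelnes, Smith]\label{thm-SS}
Every nonempty smooth Hilbert scheme of $\P^m$ is a projective space (possibly a point), or the product of a projective space with a smooth $\Hilb^\lambda$, where $\lambda_1<m$ and one of the following holds.
\begin{enumerate}
\item All parts of $\lambda$ are at least $2$, or $\lambda=(1)$, or $\lambda=(\ell,1)$.
\item $\lambda=(\ell^c,1)$ with $\ell\geq2$ and $c\geq2$.
\item $\lambda=(1^3)$.
\item $m=2$ and $\lambda=(1^n)$.
\end{enumerate}
For every $\lambda$ as in (1), write $\lambda=(\ell_1^{d_1},\ldots,\ell_e^{d_e})$ with $\ell_1>\cdots>\ell_e$. Then $\Hilb^\lambda\cong X(\bk,\bd)$ with $k_i=\ell_i+1$, except that the last pair $(k_e,d_e)$ is replaced by $(\ell_e,0)$ when $d_e=1$.
\end{theorem}

We must identify the schemes in case (2). For plane curves in $\P^3$ the next lemma is due to Chen and Nollet \cite{CN}. For the general case compare \cite{Ramkumar-Borel} and \cite[Proposition 3.8]{SS}. We include the argument for completeness.

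\begin{lemma}\label{lem-identify}
Let $\lambda=(\ell^c,1)$ with $2\leq\ell<m$ and $c\geq2$. If $\Hilb^\lambda$ is smooth, then it is isomorphic to $B=B(\ell+1,c)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-SS}, $X=X(\ell+1,c)$ is the Hilbert scheme for the partition $(\ell^c)$, and $\Sigma$ is its universal family. As $\Sigma$ is regularly embedded, $B=\operatorname{Proj}\Sym(\I_\Sigma)$. As $\Sigma$ is flat over $X$, the ideal $\I_\Sigma$ restricts to $\I_D$ over the point of $X$ given by a hypersurface $D$. Thus a point of $B$ is a triple $(D,x,q)$, where $q:\I_D\to\O_x$ is a surjection onto the skyscraper sheaf at $x$, taken up to scale.

On $B\times\P^m$, let $\I$ be the ideal of the pullback of $\Sigma$, and let $\Gamma$ be the graph of $B\to\P^m$. The tautological quotient gives a surjection $\I\to\O_\Gamma(-E)$. Its kernel defines a subscheme whose structure sheaf is an extension of $\O/\I$ by $\O_\Gamma(-E)$. This subscheme is flat over $B$ with Hilbert polynomial $p_{(\ell^c)}+1=p_\lambda$. We obtain a morphism $B\to\Hilb^\lambda$, which sends $(D,x,q)$ to the scheme $Z$ with $\I_Z=\ker q$.

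The scheme $D$ is Cohen--Macaulay of positive dimension, so $\I_D/\I_Z$ is the largest subsheaf of finite length in $\O_Z$. Hence $Z$ determines $(D,x,q)$, and the morphism is injective. Away from $E$ we have $Z=D\sqcup\{x\}$, and a deformation of $Z$ is a pair of deformations of $D$ and of $x$. So the morphism is \'etale there, and is therefore an open immersion on $B\setminus E$. The target is smooth and connected. A finite birational morphism onto a normal variety is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Taking the product with a projective space adjoins variables to the Cox ring, and so preserves property $(*)$. It remains to consider the four cases of Theorem \ref{thm-SS}. In case (1), property $(*)$ holds by Theorem \ref{thm-coxflag}. In case (2) it holds by Lemma \ref{lem-identify} and Theorem \ref{thm-coxblowup}, and in case (3) by Proposition \ref{prop-three}. These three cases are valid in every characteristic, which proves part (2). In characteristic zero, case (4) has property $(*)$ by \cite[Theorem 2.5]{ABCH} and Lemma \ref{lem-fano}. Part (1) now follows from Lemma \ref{lem-fano}.
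\end{proof}

\section{Cohomology and effective divisors}\label{sec-linebundles}

For the rest of the paper $\K$ has characteristic zero. For a weakly decreasing sequence of integers $\alpha$ of length $\dim W$, we write $\Sch_\alpha(W)$ for the corresponding irreducible representation of $\GL(W)$.

\subsection{A Borel--Weil--Bott theorem for residual flags}

We keep the spaces $S_0=V,S_1,\ldots,S_e$ of Theorem \ref{thm-coxflag}, and we work with representations graded by cohomological degree. The answer to Question \ref{quest-bott} has two ingredients.

The first is the cohomology of a space of hypersurfaces. Put $W_i=\Sym^{d_i}S_i^\vee$ and $r_i=\dim W_i$. The graded $\GL(S_i)$-module $F_i(a)=H^*(\P(W_i),\O(a))$ is
\[F_i(a)=\begin{cases}
\Sym^aW_i^\vee\ \text{ in degree }0&\text{if }a\geq0,\\
\Sym^{-a-r_i}W_i\otimes\det W_i\ \text{ in degree }r_i-1&\text{if }a\leq-r_i,\\
0&\text{otherwise.}
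\end{cases}\]

The second is an additive operation $\beta_i$ from graded $\GL(S_i)$-modules to graded $\GL(S_{i-1})$-modules. To apply it to $\Sch_\alpha(S_i^\vee)$, append zeros to $\alpha$ until it has length $k_{i-1}$, and let $\rho=(k_{i-1}-1,\ldots,1,0)$. If $\alpha+\rho$ has a repeated entry, the result is zero. Otherwise let $\pi$ be the permutation which puts $\alpha+\rho$ in decreasing order. The result is then $\Sch_{\pi(\alpha+\rho)-\rho}(S_{i-1}^\vee)$, with the degree raised by the length of $\pi$. Bott's theorem \cite[Section 4.1]{Weyman} states that $\beta_i$ sends a module to the cohomology of the associated vector bundle on $\Gr_{k_i}(S_{i-1})$.

\begin{theorem}\label{thm-bott}
Let $L=\sum a_i\xi_i+\sum b_i\sigma_i$ be any line bundle on $X(\bk,\bd)$. Set $C_{e+1}=\K$ in degree $0$, and for $i=e,\ldots,1$ set
\[C_i=\beta_i\big(F_i(a_i)\otimes(\det S_i^\vee)^{b_i}\otimes C_{i+1}\big).\]
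Then $H^*(X(\bk,\bd),L)\cong C_1$ as graded $\GL(V)$-modules.
\end{theorem}

\begin{proof}
Let $L_Y$ be a linearized line bundle on a smooth projective $\GL(S)$-variety $Y$, and let $\widetilde L_Y$ be the induced bundle on $\Ind(Y)$. The map $\Hom^\circ(S,V)\times Y\to\Ind(Y)$ is affine, and taking $\GL(S)$-invariants is exact. Together with the K\"unneth formula this gives
\[H^*(\Ind(Y),\widetilde L_Y)\cong\big(H^*(\Hom^\circ(S,V),\O)\otimes H^*(Y,L_Y)\big)^{\GL(S)}.\]
The same argument, applied to $\Hom^\circ(S,V)\to\Gr_k(V)$, identifies the right side with the cohomology of the graded vector bundle on $\Gr_k(V)$ associated to $H^*(Y,L_Y)$. All of these isomorphisms are $\GL(V)$-equivariant.

We apply this to \eqref{eq-recursion}. The bundle $L$ is induced from
\[L_Y=\big(\O(a_1)\boxtimes L'\big)\otimes(\det S_1^\vee)^{b_1},\qquad L'=\sum_{i\geq2}(a_i\xi_i+b_i\sigma_i).\]
By induction on $e$ we have $H^*(X',L')\cong C_2$. Hence $H^*(Y,L_Y)\cong F_1(a_1)\otimes(\det S_1^\vee)^{b_1}\otimes C_2$, and Bott's theorem completes the proof.
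\end{proof}

\begin{remark}
In \cite{SS} the space $V$ may be a vector bundle on a base scheme, and a residual flag may begin with a hypersurface in $\P(V)$ itself. Such a hypersurface contributes one more K\"unneth factor. Over a base of characteristic zero, flat base change shows that the higher direct images of $L$ are the bundles associated to the modules of Theorem \ref{thm-bott}.
\end{remark}

\subsection{Proof of Theorem \ref{thm-eff}}

We use the symbolic method of classical invariant theory. Consider a chain of linear maps $S_e\to\cdots\to S_1\to V$, together with finitely many linear forms on each $S_i$. We call the forms on $S_i$ the \emph{letters of type $i$}. A \emph{bracket of level $j$} is the determinant of $k_j$ linear forms on $S_j$, each of which is the pullback of a coordinate on $V$ or of a letter of type $i\leq j$.

\begin{lemma}\label{lem-brackets}
The brackets generate the ring of $\prod_i\SL(S_i)$-invariant polynomials in the maps and the letters.
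\end{lemma}

\begin{proof}
The group $\SL(S_1)$ acts on a collection of linear forms on $S_1$, namely the pulled back coordinates and the letters of type $1$. If $e>1$, it also acts on the $k_2$ vectors which make up the map $S_2\to S_1$. By the first fundamental theorem \cite{Weyl}, its invariants in these variables are generated by determinants of forms, determinants of vectors, and values of forms on vectors. There are no determinants of vectors, because $k_2<k_1$. The determinants of forms are the brackets of level $1$, and they are fixed by the other factors of the group. The values of the forms on the vectors are the coordinates of the pullbacks of the forms to $S_2$.

Consider the shorter chain $S_e\to\cdots\to S_2\to V'$, where $V'$ has one coordinate for each of our forms on $S_1$. Take the polynomial ring of this chain and its letters, and adjoin one invariant variable for each bracket of level $1$. We have shown that the resulting ring maps onto the ring of $\SL(S_1)$-invariants, equivariantly for $\prod_{i\geq2}\SL(S_i)$. This group is linearly reductive, so the map remains surjective on invariants. The lemma follows by induction on $e$.
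\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-eff}]
Let $\phi$ be a nonzero section of $\sum a_i\xi_i+\sum b_i\sigma_i$, viewed as an invariant by Theorem \ref{thm-coxflag}. If $d_i=1$, we regard $f_i$ as the only letter of type $i$. If $d_i\geq2$, we substitute for $f_i$ a sum of $d_i$-th powers of letters of type $i$. Every form is such a sum once there are enough letters, so the result is nonzero. It has total degree $a_id_i$ in the letters of type $i$, and it transforms under $\prod_i\GL(S_i)$ as $\phi$ does.

By Lemma \ref{lem-brackets}, some nonzero product of brackets has the same degrees and the same character. This product contains exactly $b_j$ brackets of level $j$. To a bracket of level $j$ with $n_i$ letters of type $i$ we assign the class $\sigma_j+\sum(n_i/d_i)\xi_i$. These classes add up to the class of $\phi$. In each bracket $\sum n_i\leq k_j$. If $d_i=1$ then $n_i\leq1$, since a bracket with a repeated letter vanishes. So the effective cone is contained in the stated cone.

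Conversely, fix $j$ and integers $n_i$ as in the theorem. Let $J$ be the set of $i\leq j$ with $d_i=n_i=1$, and put
\[q=k_j-|J|,\qquad\kappa=\sigma_j+\sum_{i\in J}\xi_i.\]
The linear forms $f_i$ with $i\in J$ define a generically surjective map $\cS_j\to\bigoplus_{i\in J}\xi_i$. If $q=0$, then our class is $\kappa$, and the determinant of this map is a nonzero section of it.

Suppose that $q\geq1$. The map is then surjective outside a closed set of codimension at least $q+1\geq2$, which we may ignore. Its kernel $\cK$ has rank $q$, and $\det\cK^\vee=\kappa$. A nonzero Pl\"ucker coordinate of $\cK\subset V\otimes\O$ shows that $\kappa$ is effective. For $i\leq j$ with $d_i\geq2$, the discriminant of $f_i|_{\cK}$ is a nonzero section of a positive multiple of $\xi_i+(d_i/q)\kappa$. When $q=1$, we take the discriminant to be $f_i|_{\cK}$ itself. Our class equals
\[\Big(1-\frac1q\sum_{d_i\geq2}n_i\Big)\kappa+\sum_{d_i\geq2}\frac{n_i}{d_i}\Big(\xi_i+\frac{d_i}{q}\kappa\Big).\]
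All coefficients are nonnegative, because $\sum_{d_i\geq2}n_i\leq q$.
\end{proof}

\subsection{Sections on the blow-up}

We return to $B=B(k,c)$ and the notation of Section \ref{sec-blowup}. The class of $\tau$ is $\sigma+h$. Since $g=\delta^cf(M_0^{-1}x_0)$, the class of $g$ is $\gamma=\xi+c\sigma+ch$. The $\GL(V)$-modules $H^0(X\times\P^m,L)$ are given by Theorem \ref{thm-bott} and Pieri's rule, so the following determines all spaces of sections on $B$.

\begin{corollary}\label{cor-blowup}
Let $L\in\Pic(X\times\P^m)$ and $j\in\Z$.
\begin{enumerate}
\item The module $H^0(B,L-jE)$ is a sum of modules $\Sch_\mu(V^\vee)$, where $\mu$ is a partition with at most $k+1$ parts. Put $n=\max(0,j-\mu_{k+1})$, and obtain $\mu'$ by subtracting $nc$ from the first $k$ parts of $\mu$. The multiplicity of $\Sch_\mu(V^\vee)$ equals that of $\Sch_{\mu'}(V^\vee)$ in $H^0(X\times\P^m,L-n\gamma)$. It is zero if $\mu'$ is not a partition.
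\item The effective cone of $B$ has five extremal rays, spanned by
\[\sigma,\qquad h,\qquad k\xi+c\sigma,\qquad E,\qquad\sigma+h-E.\]
\end{enumerate}
\end{corollary}

\begin{proof}
The multiplicity of $\Sch_\mu(V^\vee)$ is the dimension of the space of $U$-invariant sections which have degree $\mu_i$ in row $i$ of $(M\,|\,x)$ for every $i$. By Lemma \ref{lem-RU}, such a section has the form $a\tau^{\mu_{k+1}}$ with $a\in A$. By Lemma \ref{lem-order}, it vanishes to order at least $j$ exactly when $g^n$ divides $a$. The polynomial $g$ has degree $c$ in each of the first $k$ rows, so division by $g^n$ proves (1).

Every effective line bundle has a nonzero $U$-invariant section. By Theorem \ref{thm-coxblowup}, the effective cone is therefore generated by that of $X\times\P^m$ and the classes of $u$, $v$, and $w$. By Theorem \ref{thm-eff}, this gives the five listed classes and $\gamma-E$. The last one is redundant, since
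\[\gamma-E=\tfrac1k(k\xi+c\sigma)+\big(c-\tfrac ck-1\big)\sigma+(c-1)h+(\sigma+h-E)\]
and $c,k\geq2$. Up to scale, the only linear relation among the five classes is $\sigma+h=E+(\sigma+h-E)$. Hence each of them is extremal.
\end{proof}

\section{Examples}\label{sec-examples}

We close with four examples which illustrate the results above.

\subsection{The anticanonical class}

On $X(k,c)$, put $r=\binom{k+c-1}{c}$. The relative Euler sequence gives $-K=r\xi+(N+rc/k)\sigma$. On a line in $\Gr_k(V)$ the bundle $\cS^\vee$ is $\O(1)\oplus\O^{k-1}$. The subbundle $\O(c)\subset\Sym^c\cS^\vee$ lifts the line to a curve $C$ with $\sigma\cdot C=1$ and $\xi\cdot C=-c$. Therefore
\[-K\cdot C=N-rc\,\frac{k-1}{k}.\]
For plane quartics in $\P^3$ this number is $-36$. For fixed $k$ and $N$ it tends to $-\infty$ with $c$. So ``of Fano type'' cannot be replaced by ``weak Fano'' in Theorem \ref{thm-main}.

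\subsection{Chains of hypersurfaces}

Suppose that every $d_i$ is at least $2$. For fixed $j$, the classes in Theorem \ref{thm-eff} lie in the simplex with vertices $\sigma_j$ and $\sigma_j+(k_j/d_i)\xi_i$ for $i\leq j$. Each vertex spans an extremal ray, since only generators with the same index $j$ can contribute to it. Thus the effective cone has dimension $2e$ and has $e(e+3)/2$ extremal rays. They are spanned by the $e$ Schubert divisors and by the divisors where $f_i|_{S_j}$ has zero discriminant.

\subsection{Cohomology in two degrees}

Take $\Hilb^2(\P^2)=X(2,2)$, and let $L=2\xi+2\sigma$ be the class of the divisor of nonreduced schemes. We have
\[\Sym^2(\Sym^2S)\otimes(\det S^\vee)^2=\Sch_{(0,0)}(S^\vee)\oplus\Sch_{(2,-2)}(S^\vee).\]
Theorem \ref{thm-bott} gives $H^0(L)=\K$ and $H^1(L)=\Sch_{(2,-1,-1)}(V^\vee)$, which has dimension $10$. In contrast with a flag variety, a variety of residual flags can carry line bundles with cohomology in more than one degree.

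\subsection{A plane quartic and a point}

The scheme $\Hilb^{4t-1}(\P^3)$ corresponds to $\lambda=(2^4,1)$, and it is smooth by \cite{SS}. By Lemma \ref{lem-identify} it is $B(3,4)$, a variety of dimension $20$ and Picard rank $4$. It is of Fano type. The five extremal rays of its effective cone are spanned by the closures of the following loci: the plane of the quartic passes through a fixed point; the isolated point lies in a fixed plane; the quartic is singular; the point is embedded in the quartic; and the isolated point lies in the plane of the quartic.

\end{document}
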